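\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Existence, uniqueness and instability of asymptotically flat vacuum black holes in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $f(R)$ theory of gravity possesses an asymptotically flat vacuum black hole other than the Schwarzschild one, which was obtained as a power series by assuming $df/dR=1+B/r$. However, its Lagrangian changes with the mass, and it has remained unclear which theories admit such black holes and whether any of them is stable. We address both questions for static, spherically symmetric spacetimes. We prove that the tail $B/r$ is compulsory: for any continuously differentiable $f=R+o(R)$, a black hole with $B=0$ is the Schwarzschild one. The Schwarzschild black hole is therefore unique whenever $df/dR=1+\mathcal O(|R|^{1/3})$ at small curvature. This covers every smooth theory of this form, with no sign condition on the derivatives of $f$ or on the scalar potential. We show that the exponent $1/3$ cannot be lowered. Beyond this threshold, we sum the known series and give a single elementary Lagrangian which has an exact non-Schwarzschild black hole of every positive mass. Finally, we prove that every non-Schwarzschild black hole with a regular scalar-tensor description has an exponentially growing radial mode, and we bound its growth rate from below.
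\end{abstract}

\section{Introduction}

General relativity (GR) has passed its observational tests from the solar system to the mergers of black holes \cite{LIGO}. Many of the strong-field tests rely on the uniqueness of its vacuum solutions. In particular, an isolated, non-rotating black hole in GR is described by the Schwarzschild metric and by no other.

The early and late accelerated expansions of the universe have nevertheless prompted the study of modified theories. Among the simplest is $f(R)$ gravity, in which the Lagrangian is a nonlinear function of the scalar curvature $R$ \cite{Starobinsky,DeFelice}. If $f(0)=0$, the Schwarzschild metric remains a solution. One then needs to know whether there are other asymptotically flat black holes, which we call hairy, and whether they can persist.

Multam\"aki and Vilja \cite{MV} showed how to construct spherical vacuum solutions from a prescribed profile of $F=df/dR$. Kalita and Mukhopadhyay \cite{KM} took $F=1+B/r$ and obtained an asymptotically flat black hole as a series in $1/r$, with $f=R+\mathcal O(R^{5/4})$. A rotating version was later proposed by Das and Mukhopadhyay \cite{DM}, and profiles such as $F=1+c/r^2$ were explored by Nashed and Nojiri \cite{NN}. In the opposite direction, hair has been excluded for $f=R+aR^2$ and for polynomial models with a positive quadratic term \cite{Whitt,MW}. It has also been excluded for models whose scalar potential, or whose Lagrangian, obeys suitable inequalities \cite{SF,CJS,Canate}. When the potential is negative or multivalued, Ca\~nate, Jaime and Salgado \cite{CJS} had to resort to numerical searches, model by model. A recent monotonicity law \cite{MP} constrains the ratio of the metric components, but does not decide uniqueness. As for stability, the related black holes of GR with a scalar field have been found unstable example by example, in part numerically \cite{AD,Chew}. To our knowledge, neither a sharp criterion for hair nor a general instability theorem is available.

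In this paper, we obtain both. We show that the $1/r$ term assumed in \cite{KM} is present in every hairy black hole. This rules out hair whenever $F=1+\mathcal O(|R|^{1/3})$, and we construct hairy black holes for exponents arbitrarily close to $1/3$. We also remove a limitation of the family in \cite{KM}, no two members of which solve the same theory. For this we show that a known Einstein-scalar solution \cite{Anabalon,FLW} yields black holes of all masses in one explicit $f(R)$ theory. We then prove that all these black holes, and any others for which the scalar-tensor description is regular, are unstable.

In section \ref{basic}, we set up the field equations and the boundary conditions. Section \ref{condition} derives the necessary condition for hair. Section \ref{solutions} contains the exact solutions and the proof that the condition is sharp. We treat radial perturbations in section \ref{stability} and conclude in section \ref{conclusion}.

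\section{Basic equations and boundary conditions}\label{basic}

We use $G=c=1$ and the signature $(-,+,+,+)$. The sign of $R$ agrees with that in \cite{KM}. Throughout, $f$ is continuously differentiable, with
\begin{equation}\label{norm}
f(0)=0,\qquad F(0)=1 .
\end{equation}
The first condition makes flat spacetime a solution, and the second normalizes a non-zero $F(0)$. The action $(16\pi)^{-1}\int f(R)\sqrt{-g}\,d^4x$ gives \cite{DeFelice}
\begin{equation}\label{field}
FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=0,
\end{equation}
whose trace is
\begin{equation}\label{trace}
3\Box F=2f-RF .
\end{equation}
As in \cite{KM}, we write
\begin{equation}\label{metric}
ds^2=-s(r)\,dt^2+p(r)\,dr^2+r^2d\Omega^2,\qquad X=sp .
\end{equation}
Subscripts $r,x,u,z$ denote derivatives. For a radial function,
\begin{equation}\label{box}
\Box F=\frac{1}{r^2\sqrt X}\left(\frac{r^2sF_r}{\sqrt X}\right)_r .
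\end{equation}

By a \emph{black hole} we mean a solution of the form \eqref{metric} with the following two properties.
\begin{itemize}
\item[(i)] The functions $s$, $X$ and $F$ are smooth on $r\ge r_H>0$, with $X>0$. The function $s$ has a simple zero at $r_H$ and is positive for $r>r_H$.
\item[(ii)] As $r\to\infty$, we have $s=1-2M/r+o(1/r)$, $X=1+\mathcal O(1/r)$ and $R=\mathcal O(r^{-3-\epsilon})$ for some $0<\epsilon\le1$.
\end{itemize}
The fall-off of $R$ is the usual one for a convergent mass \cite{CJS}.

The right side of equation \eqref{trace} is $\mathcal O(R)$. Integrating it with equation \eqref{box}, we find a constant $B$ such that
\begin{equation}\label{tail}
F_r=-\frac{B}{r^2}+\mathcal O(r^{-2-\epsilon}),\qquad F=1+\frac Br+\mathcal O(r^{-1-\epsilon}).
\end{equation}
We also need $W=RF-f$. It vanishes at infinity and satisfies
\begin{equation}\label{W}
W_r=RF_r,\qquad\text{so that}\qquad W=\mathcal O(r^{-4-\epsilon}).
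\end{equation}

Let $r_0$ be the largest zero of $F$ in $r\ge r_H$, and let $r_0=r_H$ if there is none. For $r>r_0$, we make the standard conformal transformation \cite{Whitt,DeFelice}
\begin{equation}
\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad \phi=\frac{\sqrt3}{2}\ln F,\qquad V=\frac{W}{4F^2},\qquad V_\phi=\frac{2f-RF}{2\sqrt3\,F^2}.
\end{equation}
Equations \eqref{field} and \eqref{trace} become
\begin{equation}\label{einstein}
\tilde G_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi-\tilde g_{\mu\nu}\left[\tilde g^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi+2V\right],\qquad \tilde\Box\phi=V_\phi .
\end{equation}
Until section \ref{stability}, $V$ and $V_\phi$ are simply functions of position obeying $dV=V_\phi\,d\phi$. We never invert $F(R)$, so a multivalued potential causes no difficulty.

With $A=sF$, $\rho=r\sqrt F$ and $dx=F\sqrt X\,dr$, the new metric is $-A\,dt^2+dx^2/A+\rho^2d\Omega^2$. The traceless part of the first equation in \eqref{einstein} reads \cite{BS}
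\begin{equation}\label{traceless}
\rho_{xx}=-\rho\,\phi_x^2,\qquad \left[\rho^4\left(A/\rho^2\right)_x\right]_x=-2 .
\end{equation}
Since $\rho_{xx}\le0$ and $\rho_x\to1$ at infinity, we have $\rho_x\ge1$. Hence $\rho$ is a good coordinate, and a prime will denote $d/d\rho$. Putting $\sigma=1/\rho_x$ and $N=A\rho_x^2=1+\mathcal O(1/\rho)$, we obtain
\begin{equation}\label{metricE}
d\tilde s^2=-\sigma^2N\,dt^2+\frac{d\rho^2}{N}+\rho^2d\Omega^2 .
\end{equation}
With $D=1-2\rho^2V$, the field equations are
\begin{equation}\label{system}
\sigma'=\rho\phi'^2\sigma,\qquad \rho N'=D-N-\rho^2N\phi'^2,\qquad N\phi''+\frac{N+D}{\rho}\,\phi'=V_\phi .
\end{equation}

The first of these gives $\sigma=1+\mathcal O(r^{-2})$, and equation \eqref{tail} gives $\rho_r=1+\mathcal O(r^{-1-\epsilon})$. Therefore $F\sqrt X=\sigma\rho_r=1+o(1/r)$, and
\begin{equation}\label{ppn}
p=1+\frac{2(M-B)}{r}+o(1/r).
\end{equation}
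For $M\neq0$, the post-Newtonian parameter of the metric is thus $\gamma=1-B/M$.

\section{Necessary condition for hair in $f(R)$ gravity}\label{condition}

Earlier theorems impose a sign on the potential, or a related inequality, as a hypothesis on the theory. We show instead that the field equations fix the sign of $V$ along every black hole solution, and that this sign forces any hair to have a long range.

\subsection{Sign of the potential}

Following Sudarsky \cite{Sudarsky}, we consider
\begin{equation}
E=\tfrac12N\phi'^2-V .
\end{equation}
Equations \eqref{system} give $E'=-\phi'^2\,(D+3N+\rho^2N\phi'^2)/(2\rho)$. Substituting $D=1+2\rho^2E-\rho^2N\phi'^2$, we have
\begin{equation}\label{energy}
(\sigma E)'=-\frac{1+3N}{2\rho}\,\sigma\phi'^2 .
\end{equation}
Moreover, equations \eqref{tail} and \eqref{W} give
\begin{equation}\label{limit}
\lim_{\rho\to\infty}\rho^4E=\tfrac38B^2 .
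\end{equation}
Thus $\sigma E$ is non-increasing and tends to zero, so $E\ge0$ for $r>r_0$.

We first check that $W(r_0)\le0$. There are two cases.
\begin{itemize}
\item If $F(r_0)\ne0$, then $r_0=r_H$. There $N=0$ and $\phi'$ is finite, so $V=-E\le0$.
\item If $F(r_0)=0$, equations \eqref{field} and \eqref{trace} reduce at $r_0$ to $\nabla_\mu\nabla_\nu F=fg_{\mu\nu}/6$. The angular component gives $f=6sF_r/(rX)$. This is non-negative, because $F>0$ for $r>r_0$. Hence $W(r_0)=-f\le0$.
\end{itemize}

Now suppose that $W>0$ somewhere in $r>r_0$. Since $W\to0$ at infinity, $W$ has a positive maximum at some $r_1>r_0$. There $\frac12N\phi'^2=E+V>0$, so $F_r(r_1)\ne0$. But $W_r=RF_r$ vanishes at a maximum, and therefore $R(r_1)=0$. This gives $W(r_1)=-f(0)=0$, a contradiction. We conclude that
\begin{equation}\label{sign}
V\le0\qquad\text{for all } r>r_0 .
\end{equation}

\subsection{Range of the hair}

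By inequality \eqref{sign}, $N\phi'^2\le2E$. Equation \eqref{energy} then gives
\begin{equation}
(\sigma E)'\ge-\frac{1+3N}{\rho N}\,\sigma E=-\left[\frac4\rho+\mathcal O(\rho^{-2})\right]\sigma E .
\end{equation}
If $E>0$ at a single point, integrating outwards shows that $\rho^4E$ stays bounded away from zero. By equation \eqref{limit}, $B\ne0$.

Consequently $B=0$ implies $E\equiv0$. As $E$ is the sum of two non-negative terms, $\phi'\equiv0$ and $V\equiv0$. Then $F\equiv1$ on $r>r_0$, so that $r_0=r_H$. Equations \eqref{system} reduce to $\sigma=1$ and $(\rho N)'=1$, which is the Schwarzschild solution.

If instead $B\ne0$, then $|F-1|\sim|B|/r$, while $|R|^{1/3}=\mathcal O(r^{-1-\epsilon/3})$. This is incompatible with $F-1=\mathcal O(|R|^{1/3})$. We have proved the following.

\begin{result}\label{unique}
Let $f$ be continuously differentiable and satisfy \eqref{norm}. Every black hole other than the Schwarzschild one has $F=1+B/r+o(1/r)$ with $B\ne0$. If $F(R)=1+\mathcal O(|R|^{1/3})$ as $R\to0$, the Schwarzschild solution is the only black hole.
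\end{result}

The second statement applies whenever $d^2f/dR^2$ exists at $R=0$. It requires nothing further of $f$ at finite curvature, where $F$ and $d^2f/dR^2$ may change sign. It thus answers, for all such models at once, the question examined numerically in \cite{CJS}.

There are three further consequences. First, by equation \eqref{ppn}, no hairy black hole has $\gamma=1$. Second, a profile such as $F=1+c/r^2$ with $c\ne0$ \cite{NN} cannot arise from a single-valued Lagrangian \eqref{norm} over the whole exterior of a black hole. Third, if $R=\mathcal O(r^{-4})$, as happens for expansions in integer powers of $1/r$, then $|F-1|$ is at least a constant times $|R|^{1/4}$ at large $r$. The power $R^{5/4}$ found in \cite{KM} is the highest leading correction which this fall-off allows.

\section{Solutions for hairy vacuum spacetimes}\label{solutions}

\subsection{Solution for a given profile}

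For a prescribed $F(r)>0$, equations \eqref{traceless} can be integrated directly \cite{MV,BS}. In terms of $r$, and with no cosmological term, they give
\begin{equation}\label{quad}
\frac{X_r}{X}=\frac{2rF_{rr}}{2F+rF_r},\qquad s=r^2\int_r^\infty\frac{(2x-C)\sqrt X}{r^4F}\,dr ,
\end{equation}
where $C$ is a constant and $X\to1$ at infinity.

Such a metric satisfies equation \eqref{field} with $f$ replaced by the function of position
\begin{equation}\label{fhat}
\hat f=\tfrac12\left(RF+3\Box F\right).
\end{equation}
Taking the divergence of that equation and using the Bianchi identity gives $d\hat f=F\,dR$, or equivalently
\begin{equation}\label{RF}
d\left(\frac RF\right)=\frac{3\,d(\Box F)}{F^2}.
\end{equation}
Hence, \emph{provided that $R(r)$ is strictly monotonic}, $\hat f$ is a single-valued function of $R$ with derivative $F$. Result \ref{unique} shows that single-valuedness is a real restriction. We verify it for both families constructed in sections \ref{family} and \ref{sharp}.

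For $F=1+B/r$, let $y=r+B/2$. Then $X=r^4/y^4$ and $x=y+B^2/(4y)$. With $C=6M-3B$, partial fractions give
\begin{equation}\label{KMclosed}
s=-r^2\left[\frac1{y^2}+\frac8{B^2}\ln\frac{r(r+B)}{y^2}+\frac{12(2M-B)}{B^3}\left(\ln\frac{r+B}{r}-\frac By\right)\right].
\end{equation}
Its expansion,
\[
s=1-\frac{2M}r+\frac{B(6M-B)}{2r^2}+\frac{B^2(13B-66M)}{20r^3}+\dots,
\]
is the series of \cite{KM}, where $M=1$. Take $B<0<M$. The function $2x-C$ increases with $r$ and equals $B-6M<0$ at $r=-B$, where the integral in \eqref{quad} diverges. So $s$ has one simple zero $r_H>-B$, and $F>0$ on $r\ge r_H$.

The curvature of this solution \cite{KM}, written in terms of $F$, is
\begin{equation}
R=\frac{3(B-2M)}{B^3}(F-1)^4-\frac{3(B-12M)}{10B^3}(F-1)^5+\dots .
\end{equation}
These two coefficients determine both $B$ and $M$. Different members of the family therefore belong to different theories.

\subsection{Black holes of every mass in a single theory}\label{family}

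Let us choose $F=\sqrt{1-z}$, with $z=b/r$ and $b>0$. The first equation in \eqref{quad} gives $X=1/F^2$, so we may take $x=r$. We set $C=2b+6M$ and $\alpha=6M/b^3$, and define
\begin{equation}
L(z)=-\ln(1-z)-z-\frac{z^2}2=\sum_{k\ge3}\frac{z^k}{k}.
\end{equation}
The second equation in \eqref{quad} then gives
\begin{equation}\label{exact}
s=1-\alpha r^2L(b/r),\qquad p=\frac1{(1-b/r)\,s}.
\end{equation}
From equation \eqref{box}, $\Box F=\frac12\alpha zF\,[z^3/(1-z)-2L]$. The curvature and the Lagrangian \eqref{fhat} are
\begin{align}
R&=\alpha\left[(12-9z)L-4z^3+\frac{z^4}{2(1-z)}\right],\label{Rz}\\
f&=\alpha\sqrt{1-z}\left[6(1-z)L-2z^3+\frac{z^4}{1-z}\right].\label{fz}
\end{align}
Using $L_z=z^2/(1-z)$, one checks that
\begin{equation}
\frac{f_z}{F}=R_z=\alpha\left[\frac{5z^3}{1-z}-9L+\frac{z^4}{2(1-z)^2}\right].
\end{equation}
Since $L\le z^3/[3(1-z)]$, we have $R_z>0$ for $\alpha>0$. Thus $z\mapsto R$ maps $[0,1)$ bijectively onto $[0,\infty)$. Equations \eqref{Rz} and \eqref{fz} define one function $f(R)$, which depends on $\alpha$ but not on $b$. Its limits are
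\begin{equation}
f=R-\frac25\left(\frac2\alpha\right)^{1/4}R^{5/4}+\mathcal O(R^{3/2})\quad(R\to0^+),\qquad f\sim\sqrt{2\alpha R}\quad(R\to\infty).
\end{equation}
For $R<0$, which the solution does not reach, we may put $f=R$.

The function $L/z^2$ increases from $0$ to $\infty$ on $0<z<1$, with positive derivative. Hence $s=1-\alpha b^2L/z^2$ has exactly one zero $z_H$ there, and it is simple. Also $s=1-2M/r+\dots$ and $R=\mathcal O(r^{-4})$, so conditions (i) and (ii) hold.

\begin{result}\label{exist}
Fix $\alpha>0$. For every $M>0$, the theory \eqref{Rz}--\eqref{fz} has the hairy black hole \eqref{exact} with $b=(6M/\alpha)^{1/3}$. It has $B=-b/2$, and $F>0$ on $r\ge r_H$.
\end{result}

The conformal metric $\tilde g_{\mu\nu}$ is not new. It is the $\nu=2$ member of Anabal\'on's Einstein-scalar family \cite{Anabalon} (see Appendix C of \cite{AD}), and the $|\mu|=1/2$ member of the family in \cite{FLW}. What we add is that its potential comes from a single-valued, elementary $f(R)$ over the entire family.

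\subsection{Sharpness of the exponent $1/3$}\label{sharp}

Fix $0<\nu<1$, put $u=1/r$, and choose
\begin{equation}
F=1-\eta\chi,\qquad \chi=u-\tfrac1{10}u^{1+\nu},\qquad 0\le u\le2,
\end{equation}
with $\eta>0$ small. Note that $\chi_u\ge3/5$. All constants implied below are independent of $\eta$ and $u$. We write $w=\mathcal O_*(\eta)$ if
\[
w(0)=0,\qquad w_u=\mathcal O(\eta),\qquad w_{uu}=\mathcal O(\eta u^{\nu-1}).
\]
For small $\eta$, functions of the form $1+\mathcal O_*(\eta)$, such as $F$, are closed under products and powers.

The first equation in \eqref{quad} is equivalent to
\begin{equation}
\left[\ln(F\sqrt X)\right]_u=-\frac{u\,(F_{uu}+F_u^2/F)}{2F-uF_u}.
\end{equation}
Hence $j=F\sqrt X-1$ obeys $j=\mathcal O(\eta u^{1+\nu})$, $j_u=\mathcal O(\eta u^\nu)$ and $j_{uu}=\mathcal O(\eta u^{\nu-1})$. We take $x=1/u-\int_0^uj(v)v^{-2}dv$. Then both $X$ and $ux$ are $1+\mathcal O_*(\eta)$. With $C=3$, the second equation in \eqref{quad} becomes
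\begin{equation}
s=\int_0^1\tau\left[\frac{(2vx-3v)\sqrt X}{F}\right]_{v=\tau u}d\tau=1-u+\mathcal O_*(\eta).
\end{equation}
So $s$ has a single, simple zero, at $u=1+\mathcal O(\eta)$. These estimates also give $R\to0$ as $u\to0$.

It remains to show that $R$ is monotonic. By equation \eqref{box}, $\Box F=\eta h$, where
\[
h=-u^4X^{-1/2}\left(sX^{-1/2}\chi_u\right)_u .
\]
The estimates above give $h_u=(h_0)_u+\mathcal O(\eta u^3)$, with
\begin{equation}
h_0=-u^4\left[(1-u)\chi_u\right]_u=u^4+\frac{1+\nu}{10}\left[\nu u^{3+\nu}-(1+\nu)u^{4+\nu}\right].
\end{equation}
Since $(1+\nu)^2(4+\nu)u^\nu\le40$ on our interval, $(h_0)_u\ge\frac3{10}\nu u^{2+\nu}$. Equation \eqref{RF} gives $R=3\eta F\int_0^uh_uF^{-2}du=\mathcal O(\eta u^{3+\nu})$, and therefore
\begin{equation}
R_u=\frac{3\eta h_u+RF_u}{F}=\frac{3\eta}{F}\left[(h_0)_u+\mathcal O(\eta u^3)\right].
\end{equation}
For sufficiently small $\eta$, this is positive on $0<u\le2$.

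Thus $\hat f$ defines a Lagrangian on the range of $R$, and we extend it to a continuously differentiable function obeying \eqref{norm}. As $u\to0$, we have $R\sim\frac3{10}\eta\nu(1+\nu)u^{3+\nu}$ and $1-F\sim\eta u$. In particular, condition (ii) holds with $\epsilon=\nu$. Writing $\beta=1/(3+\nu)$, we arrive at the following.

\begin{result}\label{optimal}
For every $\beta$ with $1/4<\beta<1/3$, there is a theory with $F(R)=1+\mathcal O(|R|^\beta)$ which has a hairy black hole. The exponent $1/3$ in Result \ref{unique} cannot be replaced by any smaller one.
\end{result}

\section{Radial instability of hairy black holes in $f(R)$ gravity}\label{stability}

We call a black hole \emph{non-degenerate} if $F>0$ on $r\ge r_H$ and $R$ is a continuously differentiable function of $F$ over the range covered by the solution, including $F=1$. Then $V$ is a twice continuously differentiable function of $\phi$, and \eqref{einstein} is a regular Einstein-scalar system. All three families in section \ref{solutions} are non-degenerate.

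\subsection{Equation for the perturbations}

We keep $\rho$ as the areal radius in equation \eqref{metricE} and perturb the scalar by $\delta\phi=\xi(\rho)e^{\Gamma t}$. To first order, equations \eqref{system} keep their form, except that $-\partial_t^2\phi/(\sigma^2N)$ is added to the left side of the last one. The $t\rho$ component of the Einstein equations gives $\delta N=-2\rho N\phi'\delta\phi$. This also solves the linearization of the second equation in \eqref{system}, while the first one determines $\delta\sigma$.

In the last equation, we substitute $\delta N$ and $\delta D=-2\rho^2V_\phi\,\delta\phi$, and eliminate $\phi''$ with the background equation. This gives the known master equation \cite{BFZ,AD}
\begin{equation}\label{master}
-(\sigma\rho^2N\xi')'+\sigma\rho^2U\xi=-\Gamma^2\frac{\rho^2}{\sigma N}\,\xi,\qquad U=V_{\phi\phi}+4\rho\phi'V_\phi-2D\phi'^2 .
\end{equation}
With $\psi=\rho\xi$ and $d\rho_*=d\rho/(\sigma N)$, it becomes
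\begin{equation}\label{schrodinger}
-\frac{d^2\psi}{d\rho_*^2}+\sigma^2N\left[U+\frac{D-N}{\rho^2}\right]\psi=-\Gamma^2\psi,\qquad -\infty<\rho_*<\infty .
\end{equation}

The potential in this equation is continuous and vanishes at the horizon. It also vanishes at infinity. Indeed, $V_\phi=\mathcal O(r^{-3-\epsilon})$ while $\phi\sim\sqrt3B/(2r)$ with $B\ne0$, so $V_{\phi\phi}=0$ at $\phi=0$. The essential spectrum is therefore $[0,\infty)$. By the min-max principle \cite{RS}, any admissible trial function $\xi_0$ with a negative Rayleigh quotient implies a lowest eigenvalue $-\Gamma^2<0$, with
\begin{equation}\label{rayleigh}
-\Gamma^2\le\frac{\int\sigma\rho^2\left(N\xi_0'^2+U\xi_0^2\right)d\rho}{\int\rho^2(\sigma N)^{-1}\xi_0^2\,d\rho}.
\end{equation}
Here the integrals run from the horizon to infinity. A trial function is admissible if $\rho\xi_0$ and its $\rho_*$ derivative are square integrable in $\rho_*$.

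\subsection{Existence of a growing mode}

As in Derrick's argument in flat spacetime \cite{Derrick}, we build the trial function from the gradient of the background field. The essential point is the choice of weight. We take
\begin{equation}
\xi_0=\sigma^2n,\qquad n=\frac{N\phi'}{\rho}.
\end{equation}
This has a zero at the horizon, and $\xi_0$ and $\rho\xi_0'$ are $\mathcal O(\rho^{-3})$ at infinity, so it is admissible.

Let $\zeta=\rho^2\phi'^2$ and $T=3N+D-\zeta N$. Equations \eqref{system}, together with $\rho D'=2(D-1)-2\rho^3\phi'V_\phi$, give
\begin{equation}\label{rules}
\begin{gathered}
\rho\sigma'=\zeta\sigma,\qquad \rho N'=D-N-\zeta N,\qquad \rho n'=V_\phi-(\zeta+3)n,\\
\rho T'=5D-2-3N+\zeta(D-2N+\zeta N)-4\rho^3\phi'V_\phi .
\end{gathered}
\end{equation}
In particular, $\rho\xi_0'=\sigma^2[V_\phi+(\zeta-3)n]$. Using $V_{\phi\phi}\phi'=(V_\phi)'$ and $\rho^3\phi'n=\zeta N$, the integrand in the numerator of \eqref{rayleigh} is
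\begin{equation}
I=\sigma^5\left\{NV_\phi^2+\rho Nn(V_\phi)'+6(\zeta-1)NnV_\phi+\left[(\zeta-3)^2N-2\zeta D\right]n^2\right\}.
\end{equation}

Now consider
\begin{equation}
J=\sigma^5\rho\left(NnV_\phi-\tfrac12Tn^2\right),
\end{equation}
and differentiate it with the rules \eqref{rules}. In $J'/\sigma^5$, the terms $NV_\phi^2$ and $\rho Nn(V_\phi)'$ appear just as in $I$. The coefficient of $nV_\phi$ is
\[
(1+5\zeta)N+(D-N-\zeta N)-(\zeta+3)N-T+2\zeta N=6(\zeta-1)N,
\]
and the coefficient of $n^2$ is
\[
\tfrac12(5-3\zeta)T-\tfrac12\left[5D-2-3N+\zeta(D-2N+\zeta N)\right]=(\zeta-3)^2N-2\zeta D+1 .
\]
Everything matches $I$ except the final $1$. We therefore have the exact identity
\begin{equation}\label{identity}
I=J'-\sigma^5n^2 .
\end{equation}

The function $J$ vanishes at the horizon, where $n=0$, and at infinity. So the numerator of \eqref{rayleigh} equals $-\int\sigma^5n^2d\rho$, which is strictly negative unless $\phi$ is constant. The denominator is $\int\sigma^3N\phi'^2d\rho$. Noting that $\sigma^2N/\rho^2=s/r^2$, we obtain the following.

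\begin{result}\label{unstable}
Every non-degenerate hairy black hole has a spherically symmetric linear mode which grows as $e^{\Gamma t}$, with
\begin{equation}\label{rate}
\Gamma^2\ge\frac{\int(s/r^2)\,\sigma^3N\phi'^2\,d\rho}{\int\sigma^3N\phi'^2\,d\rho}>0 .
\end{equation}
\end{result}

The mode decays exponentially at infinity. Near the horizon it behaves as $e^{\Gamma(t+\rho_*)}$, so it is finite on the future horizon. It is not a gauge mode, because the only remaining freedom is a redefinition of $t$, which leaves the static $\phi$ unchanged.

Identity \eqref{identity} uses neither the sign of $V$ nor its origin in $f(R)$ gravity. The same proof applies to any static, spherical, asymptotically flat black hole of GR with a non-constant, minimally coupled scalar field and a twice continuously differentiable potential. It requires a regular non-extremal horizon, $\phi'=\mathcal O(\rho^{-2})$, $V=\mathcal O(\rho^{-2})$, $V_\phi=\mathcal O(\rho^{-3})$ and $V_{\phi\phi}\ge0$ at infinity. In particular, it proves instability for the whole family studied in \cite{AD}, including the range of parameters which could only be sampled numerically there.

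\subsection{Growth rate for the exact family}

For the solution \eqref{exact}, we have $\sigma=(1-z)^{3/4}/(1-3z/4)$. Let $\tau=r_H/r$ and $\omega=(1-3z_H\tau/4)^{-2}$. The weight in \eqref{rate} is then proportional to $s\tau^2\omega\,d\tau$ on $0<\tau<1$.

The function $L/z^2$ is convex, so $s\ge1-\tau$. Also $\omega\ge1$ and $\int_0^1\omega\,d\tau<4$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Gamma^2r_H^2\ge\frac{\int_0^1s^2\tau^4\omega\,d\tau}{\int_0^1s\tau^2\omega\,d\tau}\ge\frac{\int_0^1s\tau^2\omega\,d\tau}{\int_0^1\omega\,d\tau}>\frac14\int_0^1(1-\tau)\tau^2d\tau=\frac1{48}.
\end{equation}
The $e$-folding time is therefore shorter than $7r_H$, for every $\alpha$ and $M$. When $\alpha M^2\gg1$, the exterior is close to the Schwarzschild one and $r_H\simeq2M$. Even then, the mode of a black hole of ten solar masses grows by a factor $e$ in less than a millisecond.

\section{Conclusion}\label{conclusion}

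Asymptotically flat hairy black holes in $f(R)$ gravity have so far been studied through particular profiles, and excluded only under conditions on the shape of $f$. We have shown that the behaviour of $f$ near $R=0$ alone can exclude them. Every such black hole must carry the tail $B/r$, and this is impossible when $df/dR=1+\mathcal O(|R|^{1/3})$. The exponent is optimal. Beyond it, a single Lagrangian can support exact hairy black holes of all masses.

These black holes, however, never share the post-Newtonian limit of GR, and all the non-degenerate ones are linearly unstable. This includes the solution of Kalita and Mukhopadhyay for every $B<0$ and $M>0$. Astrophysical applications of such metrics, for example to orbits or accretion, need to take the growth rate \eqref{rate} into account.

Our results concern static, spherically symmetric spacetimes in theories with $F(0)\ne0$. The uniqueness result needs no non-degeneracy assumption, whereas the instability result does. Rotating black holes and the nonlinear end state of the instability remain open.

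\end{document}
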